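\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hk}{\mathbf{H}(k)}
\newcommand{\pz}{\pi_0^{\mathbb{A}^1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{On a question of Asok and Morel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\mathbb{A}^1$-homotopy theory, $\mathbb{A}^1$-connectedness, retract rationality, varieties covered by affine spaces.}
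\subjclass[2020]{Primary 14F42; Secondary 14E08, 14M20}

\begin{document}

\begin{abstract}
We show that a smooth variety over an arbitrary field is $\A^1$-connected if and only if it is an $\A^1$-homotopy retract of a smooth affine variety covered by affine spaces. In particular, a smooth proper variety is $\A^1$-connected if and only if it is an $\A^1$-homotopy retract of a smooth rational variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a field $k$. We write $Sm/k$ for the category of smooth separated $k$-schemes of finite type, and we call its irreducible objects \emph{varieties}. Thus all our varieties are smooth. A \emph{space} is a simplicial presheaf on $Sm/k$, and $\Hk$ is the $\A^1$-homotopy category of Morel and Voevodsky \cite{mv}. To a space $\cX$ one attaches the presheaf
$$\pz(\cX)=\Hom_{\Hk}(-,\cX)$$
and its Nisnevich sheafification $a_{Nis}(\pz(\cX))$. The space is \emph{$\A^1$-connected} if this sheaf is a point.

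Morel conjectured that $a_{Nis}(\pz(\cX))$ is always $\A^1$-invariant \cite{mor}. Choudhury proved this for $H$-groups and their homogeneous spaces \cite{ch}, and Ayoub showed that it fails in general \cite{ay}. Here we study the other basic problem about this sheaf, which is to say in geometric terms when it is trivial.

There are two standard sufficient conditions. A variety is \emph{covered by affine spaces} if it is a union of open subsets isomorphic to $\A^n$. Such a variety is $\A^1$-connected (compare \cite[Lemma 2.2.11]{am}). A variety is \emph{retract rational} if some dense open subset of it is a retract of an open subset of an affine space. A proper retract rational variety is $\A^1$-connected (\cite[Theorem 2.3.6]{am} in characteristic zero; see also \cite{ks,br}). Asok and Morel raised the problem of the converse \cite[Remark 2.3.11]{am}.

\begin{question}\label{question}
Is every $\A^1$-connected proper variety retract rational?
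\end{question}

The analogous statement for isotropic simply connected groups follows from a theorem of Gille \cite[Th\'eor\`eme 5.9]{gi}. The general question is open (see \cite[\S 2]{rr} for a recent account). We prove that it has a positive answer when retracts are taken in $\Hk$. In fact the first, more restrictive, sufficient condition already accounts for all $\A^1$-connected varieties, proper or not.

\begin{theorem}\label{main}
For a variety $X$ over any field $k$, the following are equivalent.
\begin{enumerate}
\item $X$ is $\A^1$-connected.
\item There are an affine variety $Z$ covered by affine spaces and morphisms $i:X\to Z$ and $r:Z\to X$ in $\Hk$ such that $r\circ i=id_X$.
\end{enumerate}
If $X$ is affine, then $i$ can be chosen to be a closed immersion. If $X$ is proper, then these conditions are also equivalent to the following one.
\begin{enumerate}
\item[(3)] $X$ is a retract in $\Hk$ of a rational variety.
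\end{enumerate}
\end{theorem}

So any property of $\A^1$-homotopy types which passes to retracts, and which holds for varieties covered by affine spaces, holds for all $\A^1$-connected varieties. Retracts cannot be avoided, because an $\A^1$-connected projective variety need not be $\A^1$-weakly equivalent to any rational variety (lemma \ref{sharp}).

We deduce theorem \ref{main} from a statement about an arbitrary space $\cX$. A morphism from an affine variety to $\cX$ is constant on a dense open subset if and only if it factors through an affine variety covered by affine spaces (theorem \ref{factorisation}). This strengthens the consequence of Gabber's lemma on which \cite{ch} rests, namely that such a morphism is locally constant.

We do not settle question \ref{question} as it stands, since our retraction $r$ need not be a morphism of schemes. In the last section we make it one for isotropic groups of rank at least two. We also show, in characteristic zero, that a proper $\A^1$-connected variety whose singular construction is $\A^1$-local is dominated by an affine space.

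\section{Generalities on generically constant morphisms}

This section collects the tools we need. They are essentially known, and we give short proofs in the form in which we use them.

\begin{definition}
Let $V$ be a variety, $\cX$ a space and $x\in\Hom_{\Hk}(\Spec k,\cX)$. A morphism $\alpha:V\to\cX$ in $\Hk$ is constant with value $x$ if it is the composite of $V\to\Spec k$ with $x$. It is generically constant (resp.\ locally constant) with value $x$ if this holds on a dense open subset (resp.\ on each member of a Zariski covering) of $V$.
\end{definition}

Every $k$-scheme, separated or not, represents a Nisnevich sheaf on $Sm/k$ and hence a space. For $U\subset V$ open, $V/U$ denotes the quotient Nisnevich sheaf. If $V'\to V$ is \'etale and is an isomorphism over the reduced closed subscheme $V-U$, and $U'$ is the preimage of $U$, then $V'/U'\to V/U$ is an isomorphism \cite[Lemma 3.1.6]{mv}. We refer to this as excision.

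\begin{lemma}\label{gluing}
Let $\cX$ be a space.
\begin{enumerate}
\item If $\alpha:V\to\cX$ is constant with value $x$ on an open subset $U$, then $\alpha$ factors through a morphism $V/U\to\cX$ whose restriction to the base point is $x$.
\item Let $P$ be a smooth $k$-scheme, not necessarily separated, which is the union of two open subsets $P_1$ and $P_2$. Two morphisms $P_1\to\cX$ and $P_2\to\cX$ in $\Hk$ which agree on $P_1\cap P_2$ are the restrictions of a morphism $P\to\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $V/U$ is the pushout of $\Spec k\leftarrow U\to V$. The sheaf $P$ is the pushout of $P_1\leftarrow P_1\cap P_2\to P_2$, because the map from the presheaf pushout to $P$ is injective and locally surjective. Both are pushouts along monomorphisms, hence homotopy pushouts. Mapping them to an $\A^1$-fibrant model of $\cX$ gives homotopy pullbacks of Kan complexes. Finally, $\pi_0$ of a homotopy pullback surjects onto the pullback of the sets $\pi_0$ \cite[Lemma 2.6]{ch}.
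\end{proof}

The next statement is Gabber's presentation lemma. See \cite[Theorem 3.1.1]{thk} for infinite fields and \cite[Theorem 1.1]{hk} for finite fields.

\begin{theorem}\label{gabber}
Let $V$ be a variety of dimension $d$, let $W\neq V$ be a reduced closed subscheme and let $w\in W$ be a closed point. There are an open neighbourhood $\Omega$ of $w$ in $V$, an open subset $S\subset\A^{d-1}$ and an \'etale morphism $\varphi:\Omega\to\A^1_S$ with the following properties. The morphism $\varphi$ maps $W\cap\Omega$ isomorphically onto a closed subscheme $T\subset\A^1_S$ which is finite over $S$, and $\varphi^{-1}(T)=W\cap\Omega$.
\end{theorem}

The following consequence goes back to \cite{thk,mor}; compare \cite[Theorem 3.13, Remark 3.14]{ch}.

\begin{lemma}\label{local}
A morphism $\alpha:V\to\cX$ which is generically constant with value $x$ is locally constant with value $x$.
\end{lemma}

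\begin{proof}
Suppose that $\alpha$ is constant outside the closed subset $W\neq V$. Apply theorem \ref{gabber} at a closed point $w\in W$. By lemma \ref{gluing}, it suffices to show that the quotient map $\Omega\to\Omega/(\Omega-W)$ is constant with value the base point.

The scheme $T$ is finite over $S$, so it is closed in $\PP^1_S$. Excision identifies our quotient map with the composite
$$\Omega\xrightarrow{\ \varphi\ }\A^1_S\longrightarrow\PP^1_S\longrightarrow\PP^1_S/(\PP^1_S-T).$$
In $\Hk$, the inclusion $\A^1_S\to\PP^1_S$ is equal to the projection to $S$ followed by the section $\infty$. This section does not meet $T$.
\end{proof}

For a variety $X$, the morphism of sheaves $X\to a_{Nis}(\pz(X))$ is an epimorphism \cite[Corollary 2.3.22]{mv}. Also, sheafification does not change the value of a presheaf on the function field of a variety, this value being the colimit over the dense open subsets.

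\begin{corollary}\label{criterion}
A variety $X$ is $\A^1$-connected if and only if $id_X$ is generically constant. In particular, a variety covered by affine spaces is $\A^1$-connected.
\end{corollary}

\begin{proof}
If $X$ is $\A^1$-connected, then $\pz(X)(k)$ and $\pz(X)(k(X))$ are points, so $id_X$ is generically constant. Conversely, if $id_X$ is generically constant, then lemma \ref{local} shows that the epimorphism $X\to a_{Nis}(\pz(X))$ factors through $\Spec k$. The last assertion holds because every morphism in $\Hk$ with source $\A^n$ is constant.
\end{proof}

We will need Jouanolou's device for schemes which are not separated. The construction is Thomason's \cite[Proposition 4.4]{we}.

\begin{lemma}\label{jouanolou}
Let $P$ be an irreducible smooth $k$-scheme, not necessarily separated. Suppose that $P$ is the union of nonempty affine open subsets $P_1,\dots,P_l$ such that all the $P_a\cap P_b$ are affine. Then there are an affine variety $Z$ and an $\A^1$-weak equivalence $q:Z\to P$ such that:
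\begin{enumerate}
\item $Z$ is the preimage of the section $1$ under a surjection of vector bundles $\cE\to\cO_P$;
\item $q^{-1}(P_a)$ is isomorphic over $P_a$ to a direct sum of line bundles;
\item every morphism from an affine scheme to $P$ lifts to $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_a=P-P_a$ with its reduced structure. Its trace on $P_b$ is the complement of a nonempty affine open subset in an affine variety, so it is empty or of pure codimension one. Hence $D_a$ is an effective Cartier divisor. The inclusions $\cO(-D_a)\subset\cO_P$ add up to a surjection
$$\cE=\bigoplus_{a}\cO(-D_a)\longrightarrow\cO_P,$$
and we define $Z$ by (1). It is a torsor under the kernel of this surjection, which gives (3). Over $P_a$ the $a$-th coordinate is determined by the others, so $q^{-1}(P_a)$ is the total space of $\bigoplus_{b\neq a}\cO(-D_b)|_{P_a}$. This gives (2).

The images in $\cO_P$ of the $l$ coordinates are regular functions $h_1,\dots,h_l$ on $Z$ whose sum is $1$. The locus $h_a\neq0$ is a principal open subset of the affine scheme $q^{-1}(P_a)$, so it is affine. It follows that $Z$ is affine.

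Over any open subset of any $P_a$, the morphism $q$ is a vector bundle and hence an $\A^1$-weak equivalence. A union of two open subsets is a homotopy pushout. By induction on $a$, the morphism $q$ is therefore an $\A^1$-weak equivalence over every open subset of $P_1\cup\dots\cup P_a$.
\end{proof}

\section{Varieties covered by affine spaces}

This section proves the following theorem and deduces theorem \ref{main} from it.

\begin{theorem}\label{factorisation}
Let $V$ be an affine variety, $\cX$ a space and $\alpha:V\to\cX$ a morphism in $\Hk$. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is generically constant with value $x$.
\item There are an affine variety $Z$, a finite covering of $Z$ by open subsets $Z_a$ isomorphic to an affine space, a closed immersion $i:V\to Z$ and a morphism $\gamma:Z\to\cX$ in $\Hk$, such that $\gamma\circ i=\alpha$ and each $\gamma|_{Z_a}$ is constant with value $x$.
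\end{enumerate}
\end{theorem}

We first explain how it implies the result stated in the introduction.

\begin{proof}[Proof of theorem \ref{main}]
A retract of an $\A^1$-connected space is $\A^1$-connected, so (2) implies (1) by corollary \ref{criterion}.

Assume (1). By lemma \ref{jouanolou} there is an $\A^1$-weak equivalence $p:V\to X$ with $V$ an affine variety and $p$ a surjective morphism of schemes. If $X$ is affine, we take $p=id_X$. By corollary \ref{criterion}, $p$ is generically constant. Theorem \ref{factorisation} gives a closed immersion $i_0:V\to Z$ and a morphism $r:Z\to X$ with $r\circ i_0=p$. Then $i=i_0\circ p^{-1}$ satisfies (2).

Clearly (2) implies (3). Suppose finally that $X$ is proper, that $Y$ is a rational variety, and that $r:Y\to X$ has a section in $\Hk$. Write $k(Y)=k(t_1,\dots,t_n)$. The class of $r$ in $\pz(X)(k(Y))$ comes from a point of $X(k(t_1,\dots,t_n))$. By properness this point extends to a morphism $\A^1_F\to X$, where $F=k(t_1,\dots,t_{n-1})$. So the class of $r$ comes from $X(F)$, and by induction from $X(k)$. Thus $r$ is generically constant. By lemma \ref{local}, the composite
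$$Y\longrightarrow a_{Nis}(\pz(Y))\longrightarrow a_{Nis}(\pz(X))$$
factors through $\Spec k$. Both arrows are epimorphisms, so $X$ is $\A^1$-connected.
\end{proof}

A variety is \emph{uniformly rational} if each of its points has a neighbourhood isomorphic to an open subset of an affine space. The proof of theorem \ref{factorisation} has two steps. First we extend $\alpha$ to a uniformly rational variety, obtained by an affine modification of an affine space containing $V$. Then we complete each chart of this variety to a whole affine space. The result is not separated, and lemma \ref{jouanolou} corrects this.

Several ingredients have precedents. Affine modifications were used in \cite{ado} to construct smooth models of $\PP^1$-suspensions. Projections which embed a given divisor serve to produce local charts in \cite[3.5.E]{gr} and \cite{bb}, and local retractions in \cite{ban}. The collapse map below is of the kind used in Voevodsky's theory of framed correspondences.

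\medskip

We fix the following notation. Let $V$ be an affine variety of dimension $d$ and let $f$ be a nonzero regular function on $V$. Choose a closed immersion $V\subset\A^m$, put $n=m+d$, and regard $V$ as a closed subscheme of
$$\A^m\times\{0\}\subset\A^n=\Spec R,\qquad R=k[y_1,\dots,y_m,s_1,\dots,s_d].$$
Let $I\subset R$ be its ideal. Choose a lift of $f$ to $R$, again denoted by $f$. Put
$$R'=R[I/f]\subset R_f,\qquad Y_0=\Spec R'.$$
Then $Y_0$ is an integral affine scheme of finite type, and $Y_0\to\A^n$ is an isomorphism over $\A^n_f$.

Let $I'\subset R'$ be the ideal generated by $I/f$. We have $R'=R+I'$ and $I\subset I'$, and the homomorphism $R_f\to\cO(V)_f$ vanishes on $I'$. Hence $R'/I'=\cO(V)$, which defines a closed immersion $j:V\to Y_0$ over $\A^n$. Note also that
\begin{equation}\label{ideal}
IR'=fI'.
\end{equation}

\begin{lemma}\label{charts}
Every point of $j(V)$ has a neighbourhood in $Y_0$ which is isomorphic to an open subset of $\A^n$.
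\end{lemma}

\begin{proof}
It is enough to consider a closed point $w\in V$, and the case $f(w)\neq0$ is clear. So assume $f(w)=0$. We will show that $D=\cO_{Y_0,j(w)}$ is isomorphic, as a $k$-algebra, to a local ring of $\A^n$. Such an isomorphism spreads out to neighbourhoods. Put
$$C=\cO_{\A^n,w},\qquad B=\cO_{V,w}=C/IC.$$

Apply theorem \ref{gabber} to the reduced zero locus $W$ of $f$ in $V$. Lift the components of $\varphi$ to elements $\tilde\varphi_1,\dots,\tilde\varphi_d$ of $\cO_{\A^m,w}$, and put $x_a=s_a+\tilde\varphi_a(y)$. The substitution $(y,s)\mapsto(y,x)$ is an isomorphism near $w$, so $C$ is a localisation of the polynomial ring $k[x,y]$. Let $A\subset C$ be the local ring of $k[x]$ at $\varphi(w)$. The composite $A\to C\to B$ is induced by $\varphi$.

Let $g_0\in A$ be a local equation of the divisor $T$. By theorem \ref{gabber} we have $A/g_0A\cong B/g_0B=\cO_{W,w}$. As $g_0$ is a nonzerodivisor in $A$ and in $B$, it follows that
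$$A/g_0^NA\cong B/g_0^NB\qquad\text{for all }N\geq1.$$
Take $N$ so large that $g_0^N\in f\m_B$, and choose $g\in A$ congruent to $f$ modulo $g_0^NB$. Then $gB=fB$. Moreover $g_0^{2N}\in g^2B$, so $A\to B/g^2B$ is surjective.

For $1\leq a\leq m$, choose $\psi_a\in A$ congruent to $y_a$ modulo $g^2B$, and put $z_a=y_a-\psi_a$. Then $C$ is the localisation of the polynomial ring $A[z_1,\dots,z_m]$ at the maximal ideal $(\m_A,z_1,\dots,z_m)$. We can write
\begin{equation}\label{z}
z_a=g^2b_a+F_a,\qquad b_a\in C,\quad F_a\in IC.
\end{equation}
Since $F_a\equiv z_a$ modulo $\m_C^2$, the ring $C/(F_1,\dots,F_m)$ is regular of dimension $d$. It surjects onto $B$, which also has dimension $d$. Hence $IC=(F_1,\dots,F_m)$. In particular
\begin{equation}\label{f}
f=\varepsilon g+\sum_a c_aF_a,\qquad\varepsilon\in C^*,\quad c_a\in C,
\end{equation}
and $D$ is the localisation of $C[F_1/f,\dots,F_m/f]$ at the maximal ideal generated by $\m_C$ and the $F_a/f$.

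Let $D'$ be the localisation of $A[z_1/g,\dots,z_m/g]$ at the maximal ideal generated by $\m_A$ and the $z_a/g$. The elements $z_a/g$ are algebraically independent over $k(x)$, so $D'$ is a local ring of an affine space of dimension $n$. We claim that $D=D'$ inside the fraction field of $C$.

By \eqref{f} we have $\varepsilon g=f\,(1-\sum c_aF_a/f)$, so $g/f$ is a unit of $D$. By \eqref{z}, the element $z_a/g=gb_a+F_a/g$ lies in $\m_D$. Therefore $D'\subset D$.

In the other direction, $D'$ dominates $C$, and $F_a/g=z_a/g-gb_a$ lies in $\m_{D'}$. Hence $f/g=\varepsilon+\sum c_aF_a/g$ is a unit of $D'$, and $F_a/f\in\m_{D'}$. Therefore $D\subset D'$.
\end{proof}

In general there is no rational retraction of $Y_0$ onto $V$. There is, however, a retraction on an \'etale neighbourhood of the divisor $f=0$, once we shrink $Y_0$ around $j(V)$.

\begin{lemma}\label{neighbourhood}
There are a uniformly rational open subset $Y\subset Y_0$ containing $j(V)$, an \'etale morphism $Y'\to Y$ in $Sm/k$, a lift $j':V\to Y'$ of $j$ and a morphism $\rho:Y'\to V$, such that:
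\begin{enumerate}
\item $Y'\to Y$ is an isomorphism over the zero locus of $f$;
\item $\rho\circ j'=id_V$;
\item $\rho(Y'_f)\subset V_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $V$ is smooth and affine, there are an affine scheme $M$, an \'etale morphism $M\to\A^n$ which is an isomorphism over $V$, and a retraction $\rho_0:M\to V$ (apply \cite[Tag 07M7]{st} to the smooth $R$-algebra $R\otimes_k\cO(V)$). The functions $\rho_0^*(f|_V)$ and $f$ on $M$ agree on $V$, so their difference lies in $I\cO(M)$.

Put $M'=M\times_{\A^n}Y_0$, and let $\rho:M'\to V$ be induced by $\rho_0$. Let $E\subset Y_0$ be the zero scheme of $f$. Both $j(V)$ and, by \eqref{ideal}, $E$ are mapped into $V\subset\A^n$. Hence the \'etale morphism $M'\to Y_0$ is an isomorphism over each of them, and we regard them also as closed subschemes of $M'$. This defines $j'$, and (2) holds. By \eqref{ideal} again,
$$\rho^*(f|_V)=f\cdot u\qquad\text{with}\quad u\in1+I'\cO(M').$$

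Let $E_0\subset E$ be the zero locus of $u|_E$. It is closed in $Y_0$, and it does not meet $j(V)$ because $u=1$ there. By lemma \ref{charts} we can choose a uniformly rational open subset $Y$ with $j(V)\subset Y\subset Y_0-E_0$. Let $Y'$ be the set of points of $M'$ which lie over $Y$ and at which $u$ is invertible. It contains $j'(V)$ and $E\cap Y$. This gives (1), and the formula for $\rho^*(f|_V)$ gives (3).
\end{proof}

\begin{proof}[Proof of theorem \ref{factorisation}]
If (2) holds, then $\alpha$ is constant with value $x$ on each $i^{-1}(Z_a)$, which proves (1).

Assume (1), and choose $f\neq0$ such that $\alpha$ is constant with value $x$ on $V_f$. By lemma \ref{gluing}, $\alpha$ factors through a morphism $\bar\alpha:V/V_f\to\cX$ which sends the base point to $x$. Take $Y$, $Y'$ and $\rho$ as in lemma \ref{neighbourhood}. Using excision, we obtain a morphism of sheaves
$$c:Y\longrightarrow Y/Y_f\cong Y'/Y'_f\xrightarrow{\ \rho\ }V/V_f.$$
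As $\rho\circ j'=id_V$, the composite $c\circ j$ is the quotient map. Hence $\beta=\bar\alpha\circ c$ satisfies $\beta\circ j=\alpha$.

The morphism $\beta$ is constant with value $x$ on $Y_f$, so it is locally constant with value $x$ by lemma \ref{local}. As $Y$ is uniformly rational, we can cover it by nonempty affine open subsets $Y_1,\dots,Y_l$ such that each $\beta|_{Y_a}$ is constant with value $x$ and each $Y_a$ has an open immersion into a copy $P_a$ of $\A^n$.

Define schemes $P^{(a)}$ by gluing along open subsets:
$$P^{(0)}=Y,\qquad P^{(a)}=P^{(a-1)}\cup_{Y_a}P_a,\qquad P=P^{(l)}.$$
Applying lemma \ref{gluing} $l$ times, we extend $\beta$ to a morphism $\tilde\beta:P\to\cX$ which is constant with value $x$ on every $P_a$.

The scheme $P$ is smooth and irreducible, and it is the union of the $P_a$. For $a\neq b$ we have $P_a\cap P_b=Y_a\cap Y_b$, which is affine because $Y$ is separated. So lemma \ref{jouanolou} gives an affine variety $Z$ and a morphism $q:Z\to P$. Line bundles on $\A^n$ are trivial, hence each $Z_a=q^{-1}(P_a)$ is an affine space. Since $V$ is affine, the morphism $V\to Y\subset P$ lifts to a morphism $i:V\to Z$. Then $\gamma=\tilde\beta\circ q$ satisfies $\gamma\circ i=\alpha$.

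Finally, replace $Z$ by $Z\times\A^m$, replace $i$ by its product with the closed immersion $V\subset\A^m$, and compose $\gamma$ with the projection to $Z$. Then $i$ is a closed immersion.
\end{proof}

\section{Applications and comments}

Theorem \ref{factorisation} applies to every cohomology theory which is represented in $\Hk$. It identifies the first step of the coniveau filtration on an affine variety with the classes that are restricted from varieties covered by affine spaces and vanish on the charts. In terms of connected components, it reads as follows.

\begin{corollary}
Let $(\cX,x)$ be a pointed space and let $V$ be an affine variety. The kernel of the map of pointed sets
$$\pz(\cX)(V)\longrightarrow a_{Nis}(\pz(\cX))(V)$$
consists of the morphisms $\gamma\circ i$ described in theorem \ref{factorisation}. If $\cX$ is an $H$-group, then the nonempty fibres of this map are the cosets of this kernel.
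\end{corollary}

\begin{proof}
An element of the kernel is trivial over $k(V)$, so it is generically constant with value $x$ and theorem \ref{factorisation} applies. Conversely, $\gamma\circ i$ is locally constant with value $x$. For an $H$-group the map is a homomorphism of groups \cite[Remark 3.2]{ch}.
\end{proof}

In the proof of theorem \ref{factorisation}, homotopy invariance entered only through lemma \ref{local}. The argument therefore also applies to torsors, including those under anisotropic groups.

\begin{corollary}
Let $k$ be infinite and perfect, let $G$ be a connected reductive $k$-group and let $V$ be an affine variety. A $G$-torsor on $V$ is generically trivial if and only if it is the pullback of a $G$-torsor on an affine variety which is trivial on each member of a covering by affine spaces.
\end{corollary}

\begin{proof}
The condition is clearly sufficient. Let $\mathcal{T}$ be a torsor which is trivial on $V_f$, and use the notation of lemma \ref{neighbourhood}. The torsor $\rho^*\mathcal{T}$ is trivial on $Y'_f$. By Nisnevich descent it glues with the trivial torsor on $Y_f$ to a torsor on $Y$, whose pullback by $j$ is $\mathcal{T}$. A generically trivial $G$-torsor on a variety over $k$ is Zariski locally trivial \cite{cto}. Choose the $Y_a$ so that our torsor is trivial on each of them, extend it to $P$ by the trivial torsor on each $P_a$, and pull it back to $Z$.
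\end{proof}

Next we give a case where the retraction of theorem \ref{main} can be made strict. Let $k$ be infinite and perfect. Let $G$ be an absolutely almost simple, simply connected $k$-group of $k$-rank at least $2$, and let $U^{\pm}$ be the unipotent radicals of two opposite minimal parabolic subgroups. For a $k$-algebra $A$, let $E(A)\subset G(A)$ be the normal subgroup generated by $U^+(A)$ and $U^-(A)$. We use two known facts about an affine variety $V=\Spec A$.
\begin{enumerate}
\item[(a)] $\Hom_{\Hk}(V,G)$ is the quotient of $G(A)$ by the relation of being connected by an element of $G(A[t])$ \cite[Theorem 4.3.1]{ahw}.
\item[(b)] The map $G(A)/E(A)\to G(A[t])/E(A[t])$ is bijective \cite[Theorem 1.3]{sta}.
\end{enumerate}
Together they give $\Hom_{\Hk}(V,G)=G(A)/E(A)$. By Gille's theorem \cite[Th\'eor\`eme 5.9]{gi}, the group $G$ is then $\A^1$-connected exactly when it is retract rational. That is a statement about a dense open subset of $G$, and we can now make it global.

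\begin{corollary}\label{groups}
The group $G$ is $\A^1$-connected if and only if it is a retract, in the category of varieties, of an affine variety covered by affine spaces.
\end{corollary}

\begin{proof}
The condition is sufficient by theorem \ref{main}. If $G$ is $\A^1$-connected, the same theorem gives a closed immersion $i:G\to Z$ with a retraction $r$ in $\Hk$. By (a) we may take $r$ to be a morphism of schemes. By (a) and (b), we have $id_G=e\cdot(r\circ i)$ in $G(\cO(G))$ for some $e\in E(\cO(G))$. The varieties $U^{\pm}$ are affine spaces and $\cO(Z)\to\cO(G)$ is surjective. So $e$ lifts to some $\tilde e\in E(\cO(Z))$, and $\tilde e\cdot r$ is a retraction of $i$.
\end{proof}

For proper varieties, much weaker information on $r$ already has birational consequences. The hypothesis of the next corollary holds when the singular construction $Sing_*^{\A^1}(X)$ computes the $\A^1$-localisation of $X$ on affine varieties, that is, when $X$ is $\A^1$-naive in the sense of \cite{ahw}. This is the sense in which locality was meant in the introduction.

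\begin{corollary}\label{unirational}
Let $k$ have characteristic zero and let $X$ be a proper $\A^1$-connected variety. Suppose that every morphism in $\Hk$ from an affine variety to $X$ is represented by a morphism of schemes. Then there is a dominant morphism $\A^N\to X$ whose generic fibre has a zero-cycle of degree one. In particular $X$ is unirational.
\end{corollary}

\begin{proof}
Let $p:V\to X$ and $\cE\to\cO_X$ be given by lemma \ref{jouanolou}. By theorem \ref{factorisation} and the hypothesis, there are morphisms of schemes $i:V\to Z$ and $r:Z\to X$, with $Z$ covered by affine spaces, such that $g=r\circ i$ is equal to $p$ in $\Hk$.

Put $K=k(X)$ and let $\eta\in X(K)$ be the generic point. Let $\cE'$ be the kernel of $\cE\to\cO_X$ and let $e$ be its rank. Then $V$ is the complement of $\PP(\cE')$ in the bundle of lines $\PP(\cE)$. The rank $e$ bundle $Q=\cE/\cO(-1)$ has a trivial quotient line bundle on $\PP(\cE')$, so $c_e(Q)$ vanishes there. Hence $\zeta\mapsto\deg(c_e(Q)\cap\zeta)$ induces a homomorphism
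$$\delta:CH_e(V_K)\longrightarrow\mathbb{Z}.$$
It takes the value $1$ on $p_K^*[\eta]$. Chow groups are represented in $\Hk$, so $g_K^*[\eta]=p_K^*[\eta]$. The class $g_K^*[\eta]$ is represented by a cycle $\sum n_a[T_a]$, where the $T_a$ are integral closed subschemes of $g_K^{-1}(\eta)$ of dimension $e$. Thus $\sum n_a\delta[T_a]=1$.

By the projection formula, $\delta[T_a]$ is the degree of a zero-cycle on a resolution of the closure of $T_a$ in $\PP(\cE)_K$. On a smooth scheme, a zero-cycle can be replaced by one of the same degree supported in any given dense open subset. So $\delta[T_a]$ is the degree of a zero-cycle on $T_a$, and $g_K^{-1}(\eta)$ has a zero-cycle of degree one.

Its image under $i$ is a zero-cycle of degree one on $r_K^{-1}(\eta)$, which is the generic fibre of $r$. This fibre is therefore nonempty, and it is smooth and irreducible. Any chart $\A^N\subset Z$ cuts out a dense open subset of it, into which we move the zero-cycle.
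\end{proof}

We finish with an example showing that the retracts in theorem \ref{main} cannot be replaced by weak equivalences. Let $k=\mathbb{Q}$. Let $L$ be the splitting field of $t^5-2$, whose Galois group is the Frobenius group of order $20$. Let $X$ be a smooth projective compactification of the norm one torus $R^1_{L/k}\mathbb{G}_m$. This torus is retract rational but not stably rational \cite{em,sa}. In particular $X$ is $\A^1$-connected, while the Galois lattice $\Pic(X_{\bar k})$ is flasque and is not stably a permutation lattice (see \cite{cts}).

\begin{lemma}\label{sharp}
The variety $X$ is not isomorphic in $\Hk$ to any rational variety.
\end{lemma}

\begin{proof}
Suppose that $X$ is isomorphic in $\Hk$ to a rational variety $Y$. Units and Picard groups are $\A^1$-homotopy invariants. So $\bar k[Y]^*=\bar k^*$, and $\Pic(Y_{\bar k})\cong\Pic(X_{\bar k})$ as Galois modules. Let $U\subset Y$ be a dense open subset isomorphic to an open subset of an affine space. There is an exact sequence
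$$0\longrightarrow\bar k[U]^*/\bar k^*\longrightarrow\mathrm{Div}_{(Y-U)_{\bar k}}(Y_{\bar k})\longrightarrow\Pic(Y_{\bar k})\longrightarrow0,$$
whose first two terms are permutation lattices. An extension of a flasque lattice by a permutation lattice splits \cite[Lemme 1]{cts}. Hence $\Pic(X_{\bar k})$ is stably a permutation lattice, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ado} A. Asok, A. Dubouloz, P.A. {\O}stv{\ae}r. \emph{Geometric models for algebraic suspensions}. Int. Math. Res. Not. (2023).

\bibitem{ahw} A. Asok, M. Hoyois, M. Wendt. \emph{Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}. Geom. Topol. 22 (2018), 1181--1225.

\bibitem{am} A. Asok, F. Morel. \emph{Smooth varieties up to $\A^1$-homotopy and algebraic $h$-cobordisms}. Adv. Math. 227 (2011), 1990--2058.

\bibitem{ay} J. Ayoub. \emph{Counterexamples to F. Morel's conjecture on $\pi_0^{\A^1}$}. C. R. Math. Acad. Sci. Paris 361 (2023), 1087--1090.

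\bibitem{br} C. Balwe, B. Rani. \emph{Naive $\A^1$-connectedness of retract rational varieties}. arXiv:2307.04371.

\bibitem{ban} J. Banecki. \emph{Retract rational varieties are uniformly retract rational}. Preprint (2024).

\bibitem{bb} F. Bogomolov, C. B\"ohning. \emph{On uniformly rational varieties}. Amer. Math. Soc. Transl. Ser. 2, 234 (2014), 33--48.

\bibitem{ch} U. Choudhury. \emph{On a conjecture of Morel}. arXiv:1209.0484. Published as \emph{Connectivity of motivic $H$-spaces}, Algebr. Geom. Topol. 14 (2014), 37--55. We follow the numbering of the preprint.

\bibitem{thk} J.-L. Colliot-Th\'el\`ene, R.T. Hoobler, B. Kahn. \emph{The Bloch--Ogus--Gabber theorem}. Fields Inst. Commun. 16 (1997), 31--94.

\bibitem{cto} J.-L. Colliot-Th\'el\`ene, M. Ojanguren. \emph{Espaces principaux homog\`enes localement triviaux}. Publ. Math. IH\'ES 75 (1992), 97--122.

\bibitem{cts} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc. \emph{La $R$-\'equivalence sur les tores}. Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 175--229.

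\bibitem{em} S. Endo, T. Miyata. \emph{On a classification of the function fields of algebraic tori}. Nagoya Math. J. 56 (1975), 85--104.

\bibitem{gi} P. Gille. \emph{Le probl\`eme de Kneser--Tits}. Ast\'erisque 326 (2009), 39--81.

\bibitem{gr} M. Gromov. \emph{Oka's principle for holomorphic sections of elliptic bundles}. J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem{hk} A. Hogadi, G. Kulkarni. \emph{Gabber's presentation lemma for finite fields}. J. Reine Angew. Math. 759 (2020), 265--289.

\bibitem{ks} B. Kahn, R. Sujatha. \emph{Birational geometry and localisation of categories}. Doc. Math., Extra volume Merkurjev (2015), 277--334.

\bibitem{mor} F. Morel. \emph{$\A^1$-algebraic topology over a field}. Lecture Notes in Mathematics 2052, Springer (2012).

\bibitem{mv} F. Morel, V. Voevodsky. \emph{$\A^1$-homotopy theory of schemes}. Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{rr} \emph{Retract rationality, $R$-equivalence and weak approximation in semisimple simply connected groups}. Preprint (2026), arXiv:2612.19010.

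\bibitem{sa} D.J. Saltman. \emph{Retract rational fields and cyclic Galois extensions}. Israel J. Math. 47 (1984), 165--215.

\bibitem{st} \emph{The Stacks project}. \url{https://stacks.math.columbia.edu}.

\bibitem{sta} A. Stavrova. \emph{Homotopy invariance of non-stable $K_1$-functors}. J. K-Theory 13 (2014), 199--248.

\bibitem{we} C. Weibel. \emph{Homotopy algebraic $K$-theory}. Contemp. Math. 83 (1989), 461--488.

\end{thebibliography}
\end{document}
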